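\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\E}{\mathbb E}
\newcommand{\Ep}{\mathbf E_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\na}{\mathrm{na}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\title[Completely Positive Entropy and Mixing of All Orders]
{Completely Positive Entropy Implies Mixing of All Orders:
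Sparse Tails, Sofic and Rokhlin Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that completely positive entropy implies mixing of all orders,
with no amenability assumption on the acting group. This holds for sofic
entropy when the group is sofic, and for outer Rokhlin entropy for
essentially free actions of every countably infinite group. More generally,
every such action is mixing of all orders relative to its Pinsker factor.
For nonamenable groups only ordinary mixing was known, by theorems of Hayes
and Seward. The proof rests on the fact that a limit along an injective
sequence can be read from an arbitrarily sparse random sample of the orbit.
Over the outer Pinsker factors the result is quantitative: an observable is
almost independent of any $k$ of its translates that avoid a set of at most
$C^k$ group elements.

Naive entropy behaves differently. Every nonabelian free group has a mixing
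action of completely positive naive entropy that is not mixing of order
three.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A probability-measure-preserving (p.m.p.) action $G\curvearrowright(X,\mu)$
of a countably infinite group is \emph{mixing of order $k+1$} if
\[
 \mu(g_0A_0\cap\cdots\cap g_kA_k)\longrightarrow\mu(A_0)\cdots\mu(A_k)
\]
for all measurable sets $A_0,\ldots,A_k$, as the elements $g_i^{-1}g_j$,
$i\neq j$, tend to infinity. By the work of Rokhlin and Sinai
\cite{Rokhlin,RokhlinSinai}, a transformation of completely positive entropy
is mixing of all orders. Rudolph and Weiss \cite{RudolphWeiss} extended this
to essentially free actions of countable amenable groups. They proved that
the entropy of a partition is approximately additive over sufficiently
separated finite subsets of the group.

Sofic entropy and Rokhlin entropy give a meaning to completely positive
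entropy for nonamenable groups; see \cite{BowenSurvey}. Hayes showed that an
action of a sofic group is mixing relative to its Pinsker factor
\cite[Theorem~3.4]{Hayes}. For Rokhlin entropy, Alpeev obtained relative
weak mixing \cite{Alpeev} and Seward obtained relative mixing
\cite[Corollary~5.2]{SewardKoopman}. Austin and Burton went in the opposite
direction, from a mixing property of finite models to completely positive
sofic entropy \cite{AustinBurton}. As far as we know, the Rokhlin--Sinai
theorem has remained open for nonamenable groups in every order greater than
two.

The theorems of Hayes and Seward are deduced from the structure of the
Koopman representation, which does not control triple correlations.
Ledrappier's $\mathbb Z^2$-action has Lebesgue spectrum and is not mixing of
order three \cite{Ledrappier}. For the same reason, the recently announced
solution of Rokhlin's multiple-mixing problem for one transformation
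\cite{OpenAI} has no analogue for general groups. Our first result settles
the problem for sofic entropy.

\begin{theorem}\label{thm:sofic}
Let $G$ be a countably infinite sofic group and let $\Sigma$ be a sofic
approximation to $G$. Every p.m.p.\ action $G\curvearrowright(X,\mu)$ is
mixing of all orders relative to its $\Sigma$-Pinsker factor, and also
relative to its outer $\Sigma$-Pinsker factor. In particular, if every
nontrivial factor has positive $\Sigma$-entropy, then the action is mixing of
all orders.
\end{theorem}

Our argument has a parallel in work of Liu \cite{Liu}. To produce Li--Yorke chaos
along a prescribed sequence, Liu used the fact that relative mixing over the
Pinsker factor survives restriction to \emph{every} injective sequence,
however sparse, in the form of a relative Blum--Hanson theorem
\cite[Lemma~3.4]{Liu}. We use a similar stability under thinning, for weak
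limits. A failure of multiple mixing produces a function that is a weak
limit of products of translates along a sequence of tuples. The limit does
not change when we retain only the tuples lying in a random subset of $G$ of
small density. Hence the function can be recovered from a very sparse sample
of the orbit, and recording that sample costs almost no entropy.

To make this precise, let $\alpha$ be a finite observable and let $\cF$ be a
factor. Choose independent uniform labels $\omega_g\in(0,1)$, $g\in G$, and
put $S_p=\{g:\omega_g<p\}$. The \emph{sparse tail} of $\alpha$ over $\cF$ is
\[
 \cT(\alpha\mid\cF):=\bigcap_{p>0}
 \bigl(\sigma(\alpha\circ g^{-1}:g\in S_p)\vee\cF\bigr).
\]
Almost surely this is a factor that does not depend on the labels
(Lemma~\ref{lem:tail}). The following criterion involves no entropy.

\begin{theorem}\label{thm:abstract}
Let $G$ be a countably infinite group, let $G\curvearrowright(X,\mu)$ be a
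p.m.p.\ action, and let $\cF$ be a factor. There is a factor
$\cD\supseteq\cF$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The action is mixing of all orders relative to $\cF$ if and only if
$\cD=\cF$.
\item The factor $\cD$ is generated by the sparse tails
$\cT(\alpha\mid\cF)$ of the finite $\cD$-measurable observables $\alpha$.
\end{enumerate}
\end{theorem}

We will show that passing to a sparse tail adds no sofic entropy, and
Theorem~\ref{thm:sofic} follows. It matters in (ii) that the observables are
themselves $\cD$-measurable. Entropy can increase under factor maps of
nonamenable groups, and this property lets us bound the entropy of $\cD$
itself, in addition to its outer entropy in $X$.

Sparse tails add no Rokhlin entropy either, so the criterion applies to all
countable groups.

\begin{theorem}\label{thm:rokhlin}
Let $G$ be a countably infinite group and let $G\curvearrowright(X,\mu)$ be
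an essentially free p.m.p.\ action.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The action is mixing of all orders relative to every factor over which
it has completely positive outer Rokhlin entropy, in particular relative to
its outer Rokhlin Pinsker factor. Thus completely positive outer Rokhlin
entropy implies mixing of all orders.
\item If every nontrivial factor is essentially free and has positive Rokhlin
entropy, then the action is mixing of all orders.
\end{enumerate}
\end{theorem}

The absolute hypotheses in (i) and (ii) are those under which Seward proved
ordinary mixing \cite{SewardKoopman}. Over the outer Pinsker factors we obtain
more. Write $\alpha_g=\alpha\circ g^{-1}$ and $\alpha_Q=(\alpha_g)_{g\in Q}$.

\begin{theorem}\label{thm:quantitative}
Let $\cF$ be the outer $\Sigma$-Pinsker factor in the setting of
Theorem~\ref{thm:sofic}, or the outer Rokhlin Pinsker factor in the setting of
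Theorem~\ref{thm:rokhlin}. For every finite observable $\alpha$ and every
$\varepsilon>0$ there is $C\geq1$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For every $k\geq1$ there is $K\subseteq G$ with $|K|\leq C^k$ such that
\[
 H(\alpha\mid\alpha_Q\vee\cF)>H(\alpha\mid\cF)-\varepsilon
 \qquad\text{whenever }Q\subseteq G\setminus K,\ |Q|\leq k.
\]
\item Every finite $F\subseteq G$ contains a set $Q$ with $|Q|\geq|F|/C$ such
that
\[
 H(\alpha_g\mid\alpha_{Q\setminus\{g\}}\vee\cF)>H(\alpha\mid\cF)-\varepsilon
 \qquad\text{for every }g\in Q.
\]
\end{enumerate}
\end{theorem}

By the chain rule,
$H(\alpha_Q\mid\cF)\geq|Q|\,(H(\alpha\mid\cF)-\varepsilon)$ for the sets $Q$
in (ii). The same bound holds for every set $Q$ of at most $k+1$ elements
whose quotients $g^{-1}g'$, $g\neq g'$, avoid $K$. These are nonamenable
counterparts of the additivity formulas in \cite{RudolphWeiss} and
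\cite[Theorem~2.6]{HuangLiYe}. In the amenable case one set $K$ works for all
$k$, and we do not claim this in general.

The last result shows that sofic and Rokhlin entropy cannot be replaced by
naive entropy, even if the spectral conclusion of Hayes and Seward is assumed
as well.

\begin{theorem}\label{thm:naive}
Every countable nonabelian free group has a mixing p.m.p.\ action such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item the Koopman representation on the functions of mean zero is a multiple
of the regular representation;
\item every nontrivial finite partition has positive naive entropy;
\item the action is not mixing of order three.
\end{enumerate}
\end{theorem}

Several ingredients have precedents. Random pasts given by independent labels
go back to Kieffer \cite{Kieffer}. Seward, and for sofic entropy also Alpeev
and Bowen, used them to bound entropy from above; see
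\cite[Theorem~1.4]{SewardWeak}. We sample inside a free action by the random
colouring of Ab\'ert and Weiss \cite{AbertWeiss}, and the outer form of
Proposition~\ref{prop:rokhlin} is closely related to
\cite[Theorem~1.9]{SewardWeak}. The factor $\cD$ is defined by dual functions,
in the spirit of Host and Kra \cite{HostKra}.

\subsection*{Organization of the paper}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:tails} introduces
sparse tails and proves the thinning lemma. Section~\ref{sec:abstract} proves
Theorem~\ref{thm:abstract} and draws consequences of relative multiple mixing
for averages and chaos along several sequences.
Theorems~\ref{thm:sofic}, \ref{thm:rokhlin} and~\ref{thm:quantitative} are
proved in Section~\ref{sec:applications}, and Theorem~\ref{thm:naive} in
Section~\ref{sec:naive}.

\section{Preliminaries}\label{sec:pre}

From now on $G$ is a countably infinite group acting by measure-preserving
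transformations on a standard probability space $(X,\cX,\mu)$. Ergodicity is
not assumed. Functions are real-valued, $\sigma$-algebras are complete, and
logarithms are natural.

\subsection{Factors and observables}
A \emph{factor} is a $G$-invariant sub-$\sigma$-algebra of $\cX$. It is
\emph{essentially free} if the action on the corresponding quotient space is
essentially free. We put $U_gf=f\circ g^{-1}$.

A \emph{finite observable} $\alpha$ is a measurable map from $X$ to a finite
set, whose cardinality is denoted by $|\alpha|$. We identify $\alpha$ with the
partition and the $\sigma$-algebra it generates, so $\alpha\subseteq\cB$ means
that $\alpha$ is $\cB$-measurable. The notation $\alpha_Q$ is used for
infinite $Q$ too. Conditional Shannon entropy and mutual information are
denoted by $H$ and $I$, and
\[
 \kappa(t):=-t\log t-(1-t)\log(1-t).
\]
A set of size $d$ has at most $e^{d\kappa(t)}$ subsets of size at most $td$
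when $t\leq1/2$. The \emph{naive entropy} of $\alpha$ is
$\inf_FH(\alpha_F)/|F|$, where $F$ ranges over the nonempty finite subsets of
$G$; see \cite{Burton}.

\subsection{Relative mixing of all orders}
We write $g_n\to\infty$ if $(g_n)$ meets each finite set only finitely often.
A sequence of tuples $(g_{n,0},\ldots,g_{n,k})$ is \emph{divergent} if
$g_{n,i}^{-1}g_{n,j}\to\infty$ for all $i\neq j$.

\begin{definition}\label{def:mixing}
The action is \emph{mixing of all orders relative to} a factor $\cF$ if
\[
 \Bigl\|\E\Bigl[\prod_{i=0}^kU_{g_{n,i}}f_i\Bigm|\cF\Bigr]
 -\prod_{i=0}^k\E[U_{g_{n,i}}f_i\mid\cF]\Bigr\|_2\longrightarrow0
\]
for all $k\geq1$, all $f_0,\ldots,f_k\in L^\infty(\mu)$ and all divergent
sequences of tuples.
\end{definition}

The functions involved are uniformly bounded, so the $L^1$-norm gives the same
notion. The case $k=1$ is relative mixing. For trivial $\cF$ we recover the
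definition in the introduction.

\section{Sparse tails and thinning}\label{sec:tails}

Let $\omega\in(0,1)^G$ have independent uniform coordinates, and put
$S_p(\omega)=\{g:\omega_g<p\}$. We write $\Ep$ for expectation over a random
set $S\subseteq G$ with the law of $S_p$. Thus $S$ contains each element
independently with probability $p$.

\subsection{A zero--one law}

\begin{lemma}\label{lem:tail}
Let $\alpha$ be a finite observable and let $\cF$ be a factor. There is a
factor $\cT(\alpha\mid\cF)$ that equals
\[
 \cT_\omega:=\bigcap_{p>0}\bigl(\alpha_{S_p(\omega)}\vee\cF\bigr)
\]
for almost every $\omega$. It satisfies
$\cF\subseteq\cT(\alpha\mid\cF)\subseteq\alpha_G\vee\cF$. For every finite
observable $\xi$,
\begin{equation}\label{eq:tail}
 \Ep H(\xi\mid\alpha_S\vee\cF)\ \uparrow\ H\bigl(\xi\mid\cT(\alpha\mid\cF)\bigr)
 \qquad\text{as }p\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
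Choose finite sets $F_n\uparrow G$. For $f\in L^2(\mu)$, the two martingale
convergence theorems give
\[
 \E[f\mid\cT_\omega]=\lim_{m\to\infty}\lim_{n\to\infty}
 \E[f\mid\alpha_{S_{1/m}(\omega)\cap F_n}\vee\cF]
\]
in $L^2(\mu)$. Hence $\omega\mapsto\E[f\mid\cT_\omega]$ is a Borel map into a
separable Hilbert space.

If $\omega$ and $\omega'$ differ in finitely many coordinates, then
$S_p(\omega)=S_p(\omega')$ for all small $p$, and so
$\cT_\omega=\cT_{\omega'}$. By Kolmogorov's zero--one law,
$\E[f\mid\cT_\omega]$ is almost surely constant in $\omega$. Letting $f$ run
through a countable dense set, we see that $\cT_\omega$ almost surely equals a
fixed $\sigma$-algebra. This $\sigma$-algebra is invariant, because
$g(\alpha_S\vee\cF)=\alpha_{gS}\vee\cF$ and the law of $\omega$ is invariant.

The two inclusions are clear. For almost every $\omega$, reverse martingale
convergence shows that $H(\xi\mid\alpha_{S_p(\omega)}\vee\cF)$ increases to
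$H(\xi\mid\cT_\omega)$. Integrating over $\omega$ gives \eqref{eq:tail}.
\end{proof}

For factors $\cF\subseteq\cB$, put
\[
 \cT(\cB\mid\cF):=\bigvee_{\alpha\subseteq\cB\ \text{finite}}\cT(\alpha\mid\cF).
\]
This is a factor between $\cF$ and $\cB$. Refining $\alpha$ enlarges its
sparse tail, so the family being joined is directed.

\subsection{Limits along injective sequences}

\begin{lemma}\label{lem:thinning}
Let $Q_1,Q_2,\ldots$ be subsets of $G$ of size at most $k$, and suppose that
each element of $G$ lies in only finitely many of them. If
$h_n\in L^2(\alpha_{Q_n}\vee\cF)$ and $h_n\to v$ weakly in $L^2(\mu)$, then
$v$ is $\cT(\alpha\mid\cF)$-measurable.
\end{lemma}

\begin{proof}
After passing to a subsequence, the sets $Q_n$ are pairwise disjoint. Fix
$m\geq1$. The events $\{Q_n\subseteq S_{1/m}\}$ are independent, and each has
probability at least $m^{-k}$. So almost surely infinitely many of them occur.
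In that case a subsequence of $(h_n)$ lies in
$L^2(\alpha_{S_{1/m}}\vee\cF)$. This subspace is weakly closed, so it contains
$v$. Almost surely this holds for all $m$, and then $v$ is
$\cT_\omega$-measurable.
\end{proof}

\subsection{Finite predictors}
Both entropy estimates use sparse tails through the next lemma. The order of
the quantifiers is important: $\alpha$ is chosen before $p$.

\begin{lemma}\label{lem:predictor}
Let $\cF\subseteq\cB$ be factors, let $\xi\subseteq\cT(\cB\mid\cF)$ be a
finite observable, and let $\eta>0$. There is a finite observable
$\alpha\subseteq\cB$ with the following property. For every $p\in(0,1)$ there
are a finite set $F\subseteq G$ containing $e$, a finite observable
$\zeta\subseteq\cF$, and maps $\psi_T$, $T\subseteq F$, such that
\begin{equation}\label{eq:predictor}
 \Ep\,\mu\bigl(\xi\neq\psi_{S\cap F}(\alpha_{S\cap F},\zeta)\bigr)<\eta.
\end{equation}
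\end{lemma}

\begin{proof}
By directedness, the union of the sparse tails is an algebra generating
$\cT(\cB\mid\cF)$. Hence there is a finite $\alpha\subseteq\cB$ with
$H(\xi\mid\cT(\alpha\mid\cF))<\eta$. By \eqref{eq:tail},
$\Ep H(\xi\mid\alpha_S\vee\cF)<\eta$ for every $p$.

Fix $p$. Let finite sets increase to $G$ and finite observables increase to
$\cF$. Martingale convergence and bounded convergence give $F\ni e$ and
$\zeta$ such that
\[
 \Ep H(\xi\mid\alpha_{S\cap F}\vee\zeta)<\eta.
\]
Let $\psi_T$ return a most likely value of $\xi$ given $(\alpha_T,\zeta)$.
Every probability vector $q$ satisfies
$1-\max q\leq-\log\max q\leq H(q)$, which proves \eqref{eq:predictor}.
\end{proof}

\section{Proof of Theorem~\ref{thm:abstract} and several sequences}
\label{sec:abstract}

Fix a factor $\cF$ throughout this section.

\subsection{Dual functions}
A \emph{dual function} is a weak $L^2$-limit of a sequence
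\begin{equation}\label{eq:dual}
 h_n=w_n\prod_{i=1}^kU_{g_{n,i}}f_i,
\end{equation}
where $k\geq1$, $f_i\in L^\infty(\mu)$, the functions $w_n$ are
$\cF$-measurable with $|w_n|\leq1$, and $(e,g_{n,1},\ldots,g_{n,k})$ is
divergent. Let $\cD$ be generated by $\cF$ and all dual functions. Applying
$U_g$ to \eqref{eq:dual} gives a sequence of the same form, so $\cD$ is a
factor.

\begin{lemma}\label{lem:dual}
Let $(g_{n,0},\ldots,g_{n,k})$ be divergent and let
$f_0,\ldots,f_k\in L^\infty(\mu)$. If $\E[f_j\mid\cD]=0$ for some $j$, then
\[
 \Bigl\|\E\Bigl[\prod_{i=0}^kU_{g_{n,i}}f_i\Bigm|\cF\Bigr]\Bigr\|_1
 \longrightarrow0.
\]
\end{lemma}

\begin{proof}
Multiplying the $n$th tuple on the left by $g_{n,j}^{-1}$ preserves both the
norm and divergence. After doing so and relabelling, we may assume that $j=0$
and $g_{n,0}=e$. Let $w_n$ be the sign of the conditional expectation in the
statement, and define $h_n$ by \eqref{eq:dual}. The norm in question equals
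$\int f_0h_n\,d\mu$.

Every subsequence of $(h_n)$ has a further subsequence converging weakly to a
dual function $v$. Since $v$ is $\cD$-measurable, $\int f_0v\,d\mu=0$. Thus
$\int f_0h_n\,d\mu\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
For $f\in L^\infty(\mu)$ write $\bar f=\E[f\mid\cD]$.

(i) Suppose that $\cD=\cF$. Expand $\prod_iU_{g_{n,i}}f_i$ using
$f_i=\bar f_i+(f_i-\bar f_i)$. By Lemma~\ref{lem:dual}, the conditional
expectation on $\cF$ of every term tends to zero in $L^1$, except for the term
\[
 \prod_iU_{g_{n,i}}\bar f_i=\prod_i\E[U_{g_{n,i}}f_i\mid\cF].
\]
This is relative mixing of all orders.

Conversely, assume relative mixing of all orders. If $f_0$ is bounded and
$\E[f_0\mid\cF]=0$, then $\int f_0h_n\,d\mu\to0$ for every sequence
\eqref{eq:dual}. Such functions $f_0$ are dense in the orthogonal complement
of $L^2(\cF)$. Hence every dual function is $\cF$-measurable, and $\cD=\cF$.

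(ii) We must show that $\cD\subseteq\cT(\cD\mid\cF)$. Let $v$ be the weak
limit of a sequence \eqref{eq:dual}, and put
\[
 h_n':=w_n\prod_{i=1}^kU_{g_{n,i}}\bar f_i.
\]
For bounded $f_0$, the expansion used in (i) writes
$\int f_0(h_n-h_n')\,d\mu$ as a finite sum of integrals of the form
\[
 \int w_n\,\E\Bigl[f_0\prod_{i=1}^kU_{g_{n,i}}f_i'\Bigm|\cF\Bigr]\,d\mu,
\]
in each of which some $f_i'$ equals $f_i-\bar f_i$. These integrals tend to
zero by Lemma~\ref{lem:dual}. Therefore $h_n'\to v$ weakly.

Let $\eta>0$. Approximating the functions $\bar f_i$ uniformly, choose a
finite observable $\alpha\subseteq\cD$ and $\alpha$-measurable functions $u_i$
such that
\[
 h_n'':=w_n\prod_{i=1}^kU_{g_{n,i}}u_i
 \qquad\text{satisfies}\qquad
 \|h_n''-h_n'\|_\infty\leq\eta\quad\text{for all }n.
\]
A subsequence of $(h_n'')$ has a weak limit $v''$, and
$\|v''-v\|_2\leq\eta$. Lemma~\ref{lem:thinning}, with
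$Q_n=\{g_{n,1},\ldots,g_{n,k}\}$, shows that $v''$ is
$\cT(\alpha\mid\cF)$-measurable. As $\eta$ is arbitrary, $v$ is
$\cT(\cD\mid\cF)$-measurable.
\end{proof}

\subsection{Averages along several injective sequences}
The next proposition shows that the Pinsker factors in
Theorems~\ref{thm:sofic} and~\ref{thm:rokhlin} are characteristic for multiple
ergodic averages. The case $k=1$, and the counting in the proof, are from
\cite[Lemma~3.4]{Liu}, which extends \cite{BlumHanson}.

\begin{proposition}\label{prop:averages}
Assume that the action is mixing of all orders relative to $\cF$. Let
$(t_{n,1},\ldots,t_{n,k})$ be divergent, with each sequence $(t_{n,i})_n$
injective. Then, for all $f_1,\ldots,f_k\in L^\infty(\mu)$,
\[
 \Bigl\|\frac1N\sum_{n=1}^N\Bigl(\prod_{i=1}^kU_{t_{n,i}}f_i
 -\prod_{i=1}^kU_{t_{n,i}}\E[f_i\mid\cF]\Bigr)\Bigr\|_2\longrightarrow0.
\]
\end{proposition}

\begin{proof}
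By expanding the product, we may assume that $\E[f_j\mid\cF]=0$ for some $j$.
We may also assume that $|f_i|\leq1$ for all $i$. Put
$h_n=\prod_iU_{t_{n,i}}f_i$ and fix $\varepsilon>0$.

Relative mixing of order $2k$ gives a finite symmetric set $K$ such that
$|\langle h_n,h_m\rangle|<\varepsilon$ whenever all quotients of distinct
entries of the $2k$-tuple $(t_{n,i},t_{m,i})_{i\leq k}$ avoid $K$. There is
$n_0$ such that $t_{n,i}^{-1}t_{n,j}\notin K$ for $n>n_0$ and $i\neq j$. For
fixed $n,i,j$, injectivity leaves at most $|K|$ values of $m$ with
$t_{n,i}^{-1}t_{m,j}\in K$. Hence
\[
 \Bigl\|\frac1N\sum_{n=1}^Nh_n\Bigr\|_2^2
 \leq\varepsilon+\frac{2n_0+k^2|K|}{N}.\qedhere
\]
\end{proof}

\subsection{Joint Li--Yorke chaos}
With Proposition~\ref{prop:averages} in place of a single average, the
fiberwise argument of \cite[Section~4]{Liu} prescribes the behaviour of pairs
along several sequences at once.

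\begin{proposition}\label{prop:chaos}
Let $G$ act continuously on a compact metric space $(X,\rho)$, preserving
$\mu$. Assume that the action is mixing of all orders relative to a factor
$\cF\neq\cX$, and let $k\geq1$. There is $\delta>0$ with the following
property. For all injective sequences $(s_{n,i})_n$, $1\leq i\leq k$, with
$s_{n,i}s_{n,j}^{-1}\to\infty$ for $i\neq j$, there is a Cantor set
$L\subseteq X$ such that, for all distinct $x,x'\in L$, all
$J\subseteq\{1,\ldots,k\}$ and all $m\geq1$, infinitely many $n$ satisfy
\[
 \rho(s_{n,i}x,s_{n,i}x')<1/m\quad(i\in J),
 \qquad
 \rho(s_{n,i}x,s_{n,i}x')>\delta\quad(i\notin J).
\]
\end{proposition}

\begin{proof}
Let $\mu=\int_Y\mu_y\,d\nu(y)$ be the disintegration over $\cF$. Put
$\lambda_y=\mu_y\otimes\mu_y$ and $\lambda=\int\lambda_y\,d\nu(y)$. The system
$(X^2,\lambda)$ is mixing of all orders relative to $Y$. Indeed, for
indicators of rectangles the conditional expectations in
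Definition~\ref{def:mixing} factor into those of the two coordinates, and the
general case follows by linearity and $L^1$-approximation.

By \cite[Lemma~3.6]{Liu}, for a nontrivial relatively mixing extension the
invariant set $Y_{\na}=\{y:\mu_y\text{ is nonatomic}\}$ has positive measure.
Choose $\delta>0$ so small that
\[
 V:=\{y\in Y_{\na}:\lambda_y(\rho>\delta)>1/2\}
 \quad\text{satisfies}\quad
 \nu(Y_{\na}\setminus V)<\frac{\nu(Y_{\na})}{2k}.
\]
If $X$ is partitioned into $r_m$ Borel sets of diameter less than $1/m$, then
$\lambda_y(\rho<1/m)\geq1/r_m$ for every $y$, by the Cauchy--Schwarz
inequality.

Now fix the sequences. The set $W_n=\{y:s_{n,i}y\in V\text{ for all }i\}$ lies
in $Y_{\na}$ and has measure at least $\nu(Y_{\na})/2$. Let $\phi_n^{J,m}$ be
the indicator of the set of pairs satisfying the inequalities in the
statement. Apply Proposition~\ref{prop:averages} on $(X^2,\lambda)$ with
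$t_{n,i}=s_{n,i}^{-1}$. The corresponding product of conditional expectations
is at least $(2r_m)^{-k}\one_{W_n}$. A diagonal argument gives
$N_l\to\infty$ along which the differences in
Proposition~\ref{prop:averages} tend to zero almost everywhere, for all $J$
and $m$. Thus, for almost every $y$ and $\lambda_y$-almost every $z$,
\[
 \limsup_l\frac1{N_l}\sum_{n\leq N_l}\phi_n^{J,m}(z)
 \geq(2r_m)^{-k}\limsup_l\frac1{N_l}\sum_{n\leq N_l}\one_{W_n}(y).
\]

By the reverse Fatou lemma, the right side is positive for a set of
$y\in Y_{\na}$ of positive measure. Fix a typical such $y$. The pairs $z$ for
which every $\phi_n^{J,m}(z)$ equals $1$ infinitely often form a $G_\delta$
set of full $\lambda_y$-measure. This set is therefore dense in
$(\supp\mu_y)^2$. Since $\supp\mu_y$ is perfect, Mycielski's theorem
\cite{Mycielski} provides $L$.
\end{proof}

By Theorem~\ref{thm:sofic} and the variational principle \cite{KerrLi},
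Proposition~\ref{prop:chaos} applies to every action of positive topological
sofic entropy.

\section{Applications}\label{sec:applications}

It remains to show that sparse tails add no entropy. In both theories we
realize the random set $S$ of Lemma~\ref{lem:predictor} inside the space on
which entropy is computed.

\subsection{Sofic entropy}\label{sec:sofic}
Fix a sofic approximation $\Sigma=(\sigma_j:G\to\Sym(d_j))_{j\geq1}$. Thus
$d_j\to\infty$, and for fixed $g,h\in G$ the identity
$\sigma_j(gh)v=\sigma_j(g)\sigma_j(h)v$ holds for a proportion of
$v\in[d_j]$ tending to one. If $g\neq h$, so does
$\sigma_j(g)v\neq\sigma_j(h)v$. We may assume that $\sigma_j(e)$ is the
identity.

We use Kerr's definition of sofic entropy by finite partitions \cite{Kerr},
and its outer version \cite{Hayes,HayesProduct}, written in terms of names.
Let $\varphi:X\to A$ be a finite observable, let $F\subseteq G$ be finite, and
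let $\delta>0$. Denote by $\Mod_j(\varphi,F,\delta)$ the set of
$a\in A^{d_j}$ for which the empirical distribution of the names
\[
 \bigl(a(\sigma_j(g)^{-1}v)\bigr)_{g\in F},\qquad v\in[d_j],
\]
is within $\delta$ of the law of $\varphi_F$ in total variation. If $\xi$ is a
function of $\varphi$, let $a^\xi$ be the result of applying that function to
each coordinate of $a$. For a factor $\cB$ and a finite $\xi\subseteq\cB$, put
\[
 h_\Sigma(\xi:\cB):=\inf_{\varphi,F,\delta}\ \limsup_{j\to\infty}
 \frac1{d_j}\log\bigl|\{a^\xi:a\in\Mod_j(\varphi,F,\delta)\}\bigr|,
\]
where $\varphi\subseteq\cB$ ranges over the finite observables refining $\xi$.
The expression under the infimum does not increase when $\varphi$ is refined,
$F$ is enlarged, or $\delta$ is decreased.

For factors $\cA\subseteq\cB$, let $h_\Sigma(\cA:\cB)$ be the supremum of
$h_\Sigma(\xi:\cB)$ over finite $\xi\subseteq\cA$. The sofic entropy of $\cA$
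is $h_\Sigma(\cA)=h_\Sigma(\cA:\cA)$, and clearly
$h_\Sigma(\cA:\cB)\leq h_\Sigma(\cA)$. The \emph{$\Sigma$-Pinsker factor} is
the largest factor with $h_\Sigma(\cA)\leq0$. The \emph{outer
$\Sigma$-Pinsker factor} is the largest factor with $h_\Sigma(\cA:\cX)\leq0$;
see \cite{Hayes}.

\begin{proposition}\label{prop:sofic}
For all factors $\cF\subseteq\cB$,
\[
 h_\Sigma\bigl(\cT(\cB\mid\cF):\cB\bigr)\leq h_\Sigma(\cF:\cB).
\]
\end{proposition}

\begin{proof}
Fix a finite $\xi\subseteq\cT(\cB\mid\cF)$ and $0<\eta<1/18$. Take $\alpha$
from Lemma~\ref{lem:predictor}. Then choose $p<1/6$ with
\[
 \kappa(3p)+3p\log|\alpha|<\eta,
\]
and let $F$, $\zeta$ and $\psi_T$ be given by the lemma. Let
$\varphi\subseteq\cB$ refine $\xi$, $\alpha$ and $\zeta$, let $F'\supseteq F$
be finite, and let $\delta\leq\eta$. Take $j$ so large that, for all but
$\eta d_j$ points $v$, the points $\sigma_j(g)^{-1}v$, $g\in F$, are distinct.

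Fix $a\in\Mod_j(\varphi,F',\delta)$. For $R\subseteq[d_j]$ and $v\in[d_j]$,
define
\[
 T(v):=\{g\in F:\sigma_j(g)^{-1}v\in R\}
\]
and
\[
 b(v):=\psi_{T(v)}\Bigl(\bigl(a^\alpha(\sigma_j(g)^{-1}v)\bigr)_{g\in T(v)},
 \,a^\zeta(v)\Bigr).
\]
The word $b$ is determined by $R$, the restriction $a^\alpha|_R$, and
$a^\zeta$.

Choose $R$ at random, including each point independently with probability
$p$. Suppose that the points $\sigma_j(g)^{-1}v$, $g\in F$, are distinct. Then
$T(v)$ has the law of $S\cap F$. So the probability that $b(v)\neq a^\xi(v)$
is a fixed $[0,1]$-valued function of the $F$-name of $v$. By
\eqref{eq:predictor}, this function has mean less than $\eta$ under the law of
$\varphi_F$. It follows that the expected number of points with
$b(v)\neq a^\xi(v)$ is at most $(\eta+\delta+\eta)d_j\leq3\eta d_j$. By
Markov's inequality, there is a set $R$ with $|R|\leq3pd_j$ for which $b$ and
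$a^\xi$ differ in at most $9\eta d_j$ places.

Thus $a^\xi$ is determined by $a^\zeta$, the pair $(R,a^\alpha|_R)$, and a
list of at most $9\eta d_j$ corrections. As $a$ ranges over
$\Mod_j(\varphi,F',\delta)$, we obtain
\[
 |\{a^\xi\}|\leq|\{a^\zeta\}|\,
 \exp\bigl(d_j(\eta+\kappa(9\eta)+9\eta\log|\xi|)\bigr).
\]
The triples $(\varphi,F',\delta)$ considered here are cofinal in the
definitions of $h_\Sigma(\xi:\cB)$ and $h_\Sigma(\zeta:\cB)$. Therefore
\[
 h_\Sigma(\xi:\cB)\leq h_\Sigma(\cF:\cB)+\eta+\kappa(9\eta)+9\eta\log|\xi|.
\]
Let $\eta\to0$ and take the supremum over $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sofic}]
Let $\cF$ be the $\Sigma$-Pinsker factor, and take $\cD$ from
Theorem~\ref{thm:abstract}. Since $\cD=\cT(\cD\mid\cF)$,
Proposition~\ref{prop:sofic} with $\cB=\cD$ gives
\[
 h_\Sigma(\cD)=h_\Sigma(\cD:\cD)\leq h_\Sigma(\cF:\cD)\leq h_\Sigma(\cF)\leq0.
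\]
By maximality $\cD=\cF$, so the action is mixing of all orders relative to
$\cF$. If every nontrivial factor has positive entropy, then $\cF$ is trivial.

Now let $\cF$ be the outer $\Sigma$-Pinsker factor.
Proposition~\ref{prop:sofic} with $\cB=\cX$ and maximality give
\begin{equation}\label{eq:closed}
 \cT(\cX\mid\cF)=\cF.
\end{equation}
The factor $\cD$ associated with this $\cF$ is contained in
$\cT(\cX\mid\cF)$, so again $\cD=\cF$.
\end{proof}

\subsection{Rokhlin entropy}\label{sec:rokhlin}
Let the action be essentially free. Following \cite{SewardKoopman}, the outer
Rokhlin entropy of $\cA\subseteq\cX$ relative to a factor $\cF$ is
\[
 h^{\mathrm{Rok}}_G(\cA\mid\cF):=\inf\{H(\beta\mid\cF):
 \beta\text{ a countable partition},\ \cA\subseteq\beta_G\vee\cF\}.
\]
The action has \emph{completely positive outer Rokhlin entropy over $\cF$} if
this quantity is positive whenever $\cA\not\subseteq\cF$. The \emph{outer
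Rokhlin Pinsker factor} is the largest factor of zero outer entropy. By
subadditivity \cite[Corollary~1.5]{AlpeevSeward}, the action has completely
positive outer Rokhlin entropy over it. The Rokhlin entropy of an essentially
free factor $\cB$ is the infimum of $H(\beta)$ over countable partitions with
$\beta_G=\cB$.

\begin{proposition}\label{prop:rokhlin}
Let $\cF\subseteq\cB$ be factors, with $\cB$ essentially free. For every
$\varepsilon>0$ there is a countable partition $\beta\subseteq\cB$ such that
\[
 H(\beta)\leq\varepsilon
 \qquad\text{and}\qquad
 \cT(\cB\mid\cF)\subseteq\beta_G\vee\cF.
\]
\end{proposition}

\begin{proof}
First fix a finite $\xi\subseteq\cT(\cB\mid\cF)$ and $\eta>0$. Take $\alpha$
from Lemma~\ref{lem:predictor}. Choose $p<1/6$ with $3p<\eta$ and
$\kappa(3p)+3p\log|\alpha|<\eta$, and take $F$, $\zeta$ and $\psi_T$ from the
lemma. Since $\cB$ is essentially free, there is a finite partition
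$\gamma\subseteq\cB$ such that the points $g^{-1}x$, $g\in F$, lie in distinct
atoms of $\gamma$ for all $x$ outside a set of measure less than $\eta$.

Let $D$ be a random union of atoms of $\gamma$, each included independently
with probability $p$. Put
\[
 T(x):=\{g\in F:g^{-1}x\in D\},
 \qquad
 \xi'(x):=\psi_{T(x)}\bigl(\alpha_{T(x)}(x),\zeta(x)\bigr).
\]
For $x$ outside the exceptional set, $T(x)$ has the law of $S\cap F$. By
Fubini's theorem and \eqref{eq:predictor}, the expectation of
$\mu(\xi\neq\xi')$ is at most $2\eta$. The expectation of $\mu(D)$ is $p$. By
Markov's inequality we can therefore fix $D$ with
\[
 \mu(D)\leq3p,\qquad\mu(\xi\neq\xi')\leq6\eta.
\]
Let $\beta'$ equal $\alpha$ on $D$ and a new symbol off $D$. Then
$\beta'\subseteq\cB$, and $\xi'$ is measurable with respect to
$\beta'_F\vee\cF$. Moreover,
\[
 H(\beta')\leq\kappa(3p)+3p\log|\alpha|<\eta.
\]

Now list a countable dense family of sets in $\cT(\cB\mid\cF)$, repeating each
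set infinitely often. Apply the construction to the indicator of the $l$th set
with $\eta=2^{-l}\varepsilon$, obtaining $D_l$ and $\beta_l$. Since
$\sum_l\mu(D_l)<\infty$, almost every point lies in only finitely many $D_l$.
Hence $\beta=\bigvee_l\beta_l$ is a countable partition modulo a null set, and
$H(\beta)\leq\varepsilon$. Every set in the family is approximated arbitrarily
well by sets in $\beta_G\vee\cF$, and so belongs to this $\sigma$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rokhlin}]
(i) Suppose that the action has completely positive outer Rokhlin entropy over
$\cF$. Proposition~\ref{prop:rokhlin} with $\cB=\cX$ gives
$h^{\mathrm{Rok}}_G(\cT(\cX\mid\cF)\mid\cF)=0$. Thus \eqref{eq:closed} holds
for $\cF$, and Theorem~\ref{thm:abstract} gives relative mixing of all orders.

(ii) Apply Theorem~\ref{thm:abstract} with $\cF$ trivial, and suppose that
$\cD$ is nontrivial. Then $\cD$ is essentially free and equals
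$\cT(\cD\mid\cF)$. By Proposition~\ref{prop:rokhlin} with $\cB=\cD$, it has
generating partitions of arbitrarily small entropy. This contradicts the
hypothesis, so $\cD$ is trivial.
\end{proof}

\subsection{Approximate additivity and disjointness}

\begin{proof}[Proof of Theorem~\ref{thm:quantitative}]
In both settings we have proved \eqref{eq:closed}. Put
\[
 \iota(Q):=I(\alpha;\alpha_Q\mid\cF)
 =H(\alpha\mid\cF)-H(\alpha\mid\alpha_Q\vee\cF).
\]
This is an increasing function of $Q$. By \eqref{eq:tail} and
\eqref{eq:closed}, there is $p\in(0,1)$ with $\Ep\iota(S)<\varepsilon/2$.
Markov's inequality gives
\begin{equation}\label{eq:markov}
 \mathbf P_p\bigl(\iota(S)\geq\varepsilon\bigr)<1/2,
\end{equation}
where $\mathbf P_p$ is the law of $S$. Set $C=2/p$.

(i) Call $Q$ \emph{bad} if $|Q|\leq k$ and $\iota(Q)\geq\varepsilon$. Bad sets
are nonempty. If there were $M\geq p^{-k}$ pairwise disjoint bad sets, then
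$S$ would contain one of them with probability at least
\[
 1-(1-p^k)^M\geq1-\exp(-1)>1/2,
\]
contrary to \eqref{eq:markov}. So a maximal pairwise disjoint family of bad
sets has fewer than $p^{-k}$ members. Its union $K$ meets every bad set, and
$|K|\leq kp^{-k}\leq C^k$.

(ii) Define the random set
\[
 Q:=\bigl\{g\in S\cap F:\iota\bigl(g^{-1}S\setminus\{e\}\bigr)<\varepsilon\bigr\}.
\]
For fixed $g$, the event $\{g\in S\}$ is independent of
$g^{-1}S\setminus\{e\}$, and $g^{-1}S$ has the law of $S$. By
\eqref{eq:markov}, each $g\in F$ belongs to $Q$ with probability at least
$p/2$. Hence some outcome has $|Q|\geq|F|/C$. For $g\in Q$, invariance gives
\[
 I(\alpha_g;\alpha_{Q\setminus\{g\}}\mid\cF)
 =\iota\bigl(g^{-1}Q\setminus\{e\}\bigr)
 \leq\iota\bigl(g^{-1}S\setminus\{e\}\bigr)<\varepsilon.\qedhere
\]
\end{proof}

For nonamenable groups, an action of zero Rokhlin entropy can factor onto a
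Bernoulli shift \cite{BowenSurvey}. So the classical disjointness of zero
entropy from completely positive entropy fails. It is restored if zero entropy
is understood in the naive sense.

\begin{corollary}\label{cor:disjoint}
Let $X$ and $\cF$ be as in Theorem~\ref{thm:quantitative}. Let $Z$ be a
p.m.p.\ action in which every finite observable has zero naive entropy. In
every joining of $X$ and $Z$, the two coordinates are conditionally
independent given $\cF$.
\end{corollary}

\begin{proof}
Let $\alpha$ and $\zeta$ be finite observables on $X$ and $Z$, and let
$\varepsilon>0$. Take $C$ from Theorem~\ref{thm:quantitative}. Choose a
nonempty finite $F$ with $H(\zeta_F)\leq\varepsilon|F|/C$, and take
$Q\subseteq F$ from part (ii) of that theorem. In the joining,
\begin{align*}
 |Q|\bigl(H(\alpha\mid\cF)-\varepsilon\bigr)\leq H(\alpha_Q\mid\cF)
 &\leq H(\zeta_F)+|Q|\,H(\alpha\mid\zeta\vee\cF)\\
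 &\leq|Q|\bigl(\varepsilon+H(\alpha\mid\zeta\vee\cF)\bigr).
\end{align*}
Thus $I(\alpha;\zeta\mid\cF)\leq2\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{A counterexample for naive entropy}\label{sec:naive}

We now prove Theorem~\ref{thm:naive}. The example places Ledrappier's
three-dot relation \cite{Ledrappier} on a tree. It is a relative of the parity
check subshifts of Austin, Bowen and Shriver \cite{AustinBowenShriver}, with
infinitely many checks through each site.

Let $G$ be a countable nonabelian free group. Choose elements
$a_1,b_1,a_2,b_2,\ldots$ that freely generate a subgroup $\Lambda$, and put
\[
 X:=\bigl\{x\in(\mathbb Z/2)^G:
 x(g)+x(ga_n)+x(gb_n)=0\text{ for all }g\in G,\ n\geq1\bigr\}.
\]
Give the compact group $X$ its Haar measure $\mu$ and the shift action
$(gx)(h)=x(g^{-1}h)$.

Call the sets $\{g,ga_n,gb_n\}$ \emph{triples}. Each edge $\{g,ga_n\}$ or
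$\{g,gb_n\}$ lies in exactly one triple, and these edges form a forest. Hence
the incidence graph between elements of $G$ and triples is a forest. Its
components correspond to the cosets $g\Lambda$.

Choose a root in each coset. Each triple then has one element nearest to the
root. We call the other two its \emph{children}, and say that they are
\emph{siblings}. Every element other than a root is a child in exactly one
triple. Select one child in each triple, in any way, and call the roots and
the selected children \emph{free}. By induction on the distance from the root,
restriction to the free elements is an isomorphism from $X$ onto a product of
copies of $\mathbb Z/2$. In particular, the free coordinates are independent
and uniform.

A \emph{cluster} is either a single element of $G$ or a connected finite union
of triples. Its \emph{top} is its unique element nearest to the root.

\begin{lemma}\label{lem:clusters}
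Let $C_1,\ldots,C_m$ be pairwise disjoint clusters, no two of whose tops are
siblings. Then $x|_{C_1},\ldots,x|_{C_m}$ are independent.
\end{lemma}

\begin{proof}
Since no two tops are siblings, we can select the children so that every top
is free. Each element of $C_j$ other than its top is a child in a triple
contained in $C_j$. Working down from the top, we see that $x|_{C_j}$ is a
function of the free coordinates in $C_j$. These sets of coordinates are
pairwise disjoint.
\end{proof}

Call a finite set $B\subseteq G$ \emph{complete} if its intersection with each
coset of $\Lambda$ is empty or a cluster. Every finite set lies in a complete
set, and left translates of complete sets are complete.

\begin{proof}[Proof of Theorem~\ref{thm:naive}]
Let $B$ be complete, and suppose that $B\cap gB=\emptyset$. In each coset that
meets $B$, choose the root inside $B$. Roots have no siblings, so
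Lemma~\ref{lem:clusters} shows that $x|_B$ and $x|_{gB}$ are independent. This
applies to all but finitely many $g$, and therefore the action is mixing.

(i) The nontrivial characters of $X$ form an orthonormal basis of the
functions of mean zero, and $G$ permutes them. The action is mixing and $G$ is
torsion-free, so no element $g\neq e$ fixes a nontrivial character. Each orbit
of characters thus spans a copy of the regular representation.

(ii) Let $\xi$ be a nontrivial finite partition. By martingale convergence,
there is a complete set $B$ with
\[
 c:=I(\xi;x|_B)>0.
\]
Fix roots arbitrarily. Say that $g$ and $g'$ \emph{conflict} if $gB$ and $g'B$
intersect, or if an element of one is a sibling of an element of the other.
The set $gB$ together with its siblings has at most $2|B|$ elements, and each
of them lies in $g'B$ for exactly $|B|$ values of $g'$. So $g$ conflicts with
at most $2|B|^2$ elements, itself included.

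Given a finite $F\subseteq G$, a greedy choice yields $Q\subseteq F$ with
$|Q|\geq|F|/(2|B|^2)$ and no conflict between distinct elements. By
Lemma~\ref{lem:clusters}, the variables $x|_{gB}$, $g\in Q$, are independent.
Mutual information is superadditive over independent variables, and so
\[
 H(\xi_F)\geq I\bigl(\xi_Q;(x|_{gB})_{g\in Q}\bigr)
 \geq\sum_{g\in Q}I(\xi_g;x|_{gB})
 =c|Q|\geq\frac{c}{2|B|^2}\,|F|.
\]
Hence $\xi$ has positive naive entropy.

(iii) Let $f(x)=(-1)^{x(e)}$. Then $\int f\,d\mu=0$, whereas
\[
 f\cdot U_{a_n}f\cdot U_{b_n}f=1\qquad\text{for every }n.
\]
The sequences $(a_n)$, $(b_n)$ and $(a_n^{-1}b_n)$ are injective, so
$(e,a_n,b_n)$ is divergent. The action is therefore not mixing of order three.
\end{proof}

\end{document}
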